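# UNIFORM CONVERGENCE AND SHADOW TOMOGRAPHY FOR VAPNIK–CHERVONENKIS CLASSES OF QUANTUM OBSERVABLES

Claude

*Autonomous unpublished manuscript*

We determine what becomes of the Vapnik–Chervonenkis theorem when functions are replaced by noncommuting observables. Consider $m$ observables whose $L_2$ covering numbers are at most $(3/\delta)^D$ in every state. On $n$ copies, the worst-case uniform deviation of their empirical means has exact order $\sqrt{D/n}+(D/n)\log(eD^{-1}\log m)$, truncated at one. The second term is absent in the commuting case and is unbounded in $m$. We also construct a class of projections, with covering numbers arbitrarily close in order to those of half-lines, that can be neither estimated nor PAC learned from any finite number of copies. For finite classes, $O(D^2/\varepsilon^2+\log^2 m/\varepsilon)$ copies suffice for shadow tomography, and the dependence on $m$ cannot be removed.

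**1. Introduction.** A single sample from an unknown distribution estimates the probabilities of infinitely many events at once, provided that the events form a class of finite Vapnik–Chervonenkis (VC) dimension [Vapnik and Chervonenkis (1971)]. Such classes have polynomial $L_2$ covering numbers, uniformly over distributions [Dudley (1978), Haussler (1995)]. For any class of bounded functions with this property, the uniform error is of order $n^{-1/2}$; see van der Vaart and Wellner (1996). The number of functions plays no role.

The quantum form of the problem is shadow tomography [Aaronson (2018), Bădescu and O'Donnell (2021)]. One must estimate the expectations of $m$ given observables to within $\varepsilon$ from copies of an unknown state. Jeronimo, Huang and Liu (2026) and Grewal, Pelecanos, Spilecki, Tang and Wright (2026) proved that $O(\log^2 m/\varepsilon^2)$ copies suffice in every dimension. The latter authors ask whether noncommuting observables require more copies than commuting ones.

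Classes of measurements have also been studied in learning theory. Cheng, Hsieh and Yeh (2016) computed fat-shattering dimensions. Heidari, Padakandla and Szpankowski (2021) and Magner and Padakandla (2023) gave sample bounds involving exactly or approximately jointly measurable subclasses. Fanizza, Quek and Rosati (2024) used covering numbers built from the operator norm. We know of no earlier answer to the direct question: does the hypothesis of the classical theorem, imposed in every quantum state, still give bounds independent of $m$?

This paper answers the question in the negative, both for uniform convergence and for estimation. For uniform convergence we find the exact order of the additional error. For estimation we show that $m$ need not enter the $1/\varepsilon^2$ term, but must enter the bound. We do not find the exact dependence on $m$ for estimation, and we do not decide whether $\log^2 m$ can be replaced by $\log m$ for arbitrary observables.

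The setting is as follows. Let $\mathcal E$ be a countable class of operators $0\le E\le I$ on a separable Hilbert space. For a state $\rho$, put
$$d_\rho(E,F)=\{\operatorname{tr}\rho(E-F)^2\}^{1/2}.$$
Let $N(\delta,\rho)$ be the least number of closed $d_\rho$-balls of radius $\delta$, centered in $\mathcal E$, that cover $\mathcal E$. Put $N(\delta)=\sup_\rho N(\delta,\rho)$.

ASSUMPTION 1. *For some $D\ge1$, $N(\delta)\le(3/\delta)^D$ for all $0<\delta\le1$.*

For diagonal operators this is the usual VC-type condition, and any other constant in place of 3 can be absorbed into $D$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. Logarithms are natural, and trace distance means half the trace norm of the difference.

Section 2 treats uniform convergence and introduces the main construction. Section 3 treats shadow tomography and learning. Section 4 contains the proofs.

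## 2. Uniform convergence.

2.1. *Theorem.* On $n$ copies of $\rho$, the centered empirical mean of $E$ is the operator
$$Z_n(E)=\frac1n\sum_{i=1}^nE^{(i)}-\operatorname{tr}(\rho E)\,I,$$
where $E^{(i)}$ acts on the $i$th copy. Noncommuting operators have no pointwise supremum. The standard substitutes are the maximal norms of Pisier (1998), Junge (2002) and Defant and Junge (2004):
$$U_n(\mathcal E,\rho)=\inf\{\operatorname{tr}\rho^{\otimes n}T:\ -T\le Z_n(E)\le T\text{ for all }E\in\mathcal E\},$$
$$V_n(\mathcal E,\rho)=\inf\{(\operatorname{tr}\rho^{\otimes n}T)^{1/2}:\ Z_n(E)^2\le T\text{ for all }E\in\mathcal E\}.$$
Operator monotonicity and concavity of the square root give $U_n\le V_n\le1$. When $\rho$ and all the $E$ are diagonal, these are the $L_1$ and $L_2$ norms of the supremum of the empirical process.

THEOREM 1. *Let $D\ge6$, $\log m\ge D$ and $n\ge1$, and put*
$$\Psi=\min\Big\{1,\ \sqrt{\frac Dn}+\frac Dn\log\frac{e\log m}{D}\Big\}.$$

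(a) *If $\mathcal E$ has at most $m$ elements and satisfies Assumption 1, then $V_n(\mathcal E,\rho)\le C\Psi$ for every $\rho$.*

(b) *There are a class $\mathcal E$ of at most $m$ projections satisfying Assumption 1 and a state $\rho$ such that $U_n(\mathcal E,\rho)\ge c\Psi$.*

Note:

1. If $\rho^{\otimes n}$ is the average of states $\omega_x$ over a random index $x$, then for any choice of $E_x\in\mathcal E$,
$$U_n(\mathcal E,\rho)\ge\mathbb E_x\operatorname{tr}\omega_xZ_n(E_x).\tag{1}$$
This follows by taking the trace of $T\ge Z_n(E_x)$ against $\omega_x$. Thus $U_n$ bounds the selection bias available to someone who measures a purification of the sample and then chooses $E$.
2. For Hermitian $\Delta$ and $0\le s\le1$, we have $\operatorname{tr}(\rho^s\Delta\rho^{1-s}\Delta)\le\operatorname{tr}\rho\Delta^2$. So the lower bounds in this paper also hold if $d_\rho$ is replaced by one of these other noncommutative $L_2$ distances.

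2.2. *Example: a tree of unbiased bases.* Fix an integer $t\ge1$ and primes $p_1,p_2,\ldots$ such that
$$p_1\ge4t^2,\qquad p_r>N_{r-1},\qquad\text{where }N_r=(p_1\cdots p_r)^t,\quad N_0=1.\tag{2}$$
The Hilbert space is $\mathbb C\oplus\bigoplus_{r\ge1}\mathbb C^{p_r}$. We call $\mathbb C^{p_r}$ sector $r$, and write $P_*$ for the projection on the first summand. Let $\zeta_r=e^{2\pi i/p_r}$. For $b\in\mathbb F_{p_r}$ and $a\in\mathbb F_{p_r}^t$, define the unit vector
$$u_r(b,a)=p_r^{-1/2}\sum_{z\in\mathbb F_{p_r}}\zeta_r^{\,bz^{t+1}+a_tz^t+\cdots+a_1z}\,e_z$$
in sector $r$. Let $P_r(b,a)$ be the projection on it.

A node of depth $r$ is a sequence $x=(a^1,\ldots,a^r)$ with $a^s\in\mathbb F_{p_s}^t$, and $x|s$ denotes its first $s$ terms. There are $N_r$ such nodes. By (2), there is an injection $b_r$ from the nodes of depth $r-1$ into $\mathbb F_{p_r}\setminus\{0\}$. For a node $x$ of depth $r\ge1$, put
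$$P_x=P_r\big(b_r(x|r-1),a^r\big),\qquad E_x=\sum_{s=1}^rP_{x|s}.$$
Each $E_x$ is a projection, since its summands lie in different sectors. Let $\mathcal E_R$ consist of the $E_x$ with $x$ of depth $R$, and let $\mathcal E_\infty=\bigcup_{R\ge1}\mathcal E_R$.

LEMMA 1. *For every subclass of $\mathcal E_\infty$ and $0<\delta\le1$,*
$$N(\delta)\le8\delta^{-2}\max\big(\{1\}\cup\{N_r/p_r:\ p_r<64t^2\delta^{-4}\}\big)\le(8t/\delta^2)^{2t+1}.\tag{3}$$
*Hence Assumption 1 holds with $D$ depending only on $t$, and with $D=6$ when $t=1$.*

LEMMA 2. *There are operators $M_{r,k}$, with $M_{r,1}=I/p_r$, that have the following property. If $x=(a^1,\ldots,a^R)$ is a uniformly random node of depth $R$ and $0\le k_r\le t$ for all $r$, then*
$$\mathbb E_x\bigotimes_{r=1}^RP_{x|r}^{\otimes k_r}=\mathbb E_x\bigotimes_{r=1}^RP_r(0,a^r)^{\otimes k_r}=\bigotimes_{r=1}^RM_{r,k_r}.$$

Note:

1. For $t=1$, the children of each node form an orthonormal basis, and different nodes of the same depth receive mutually unbiased bases. In a classical tree the children of different nodes are disjoint, so a sample from a deep level reveals its ancestors. Here they are nearly orthogonal, which keeps the covering numbers small. Yet the children of each node fill the whole sector, so one copy per sector hides the ancestors.
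2. The individual vectors are well known [Alltop (1980), Ivanović (1981), Wootters and Fields (1989)]. Moment calculations for random phase states appear, for example, in Ji, Liu and Song (2018). Hiding information by an unknown choice of unbiased basis is the locking effect of DiVincenzo, Horodecki, Leung, Smolin and Terhal (2004). What we add is the iteration along a tree, which preserves polynomial covering numbers in every state.

2.3. *Example: certification.* The upper bound in Theorem 1 yields a test.

LEMMA 3. *Let $\mathcal E$ be as in Theorem 1(a), let $\sigma$ be a known state and let $0<\varepsilon<1$. There is a test on*
$$O\Big(\frac D{\varepsilon^2}+\frac D\varepsilon\log\frac{e\log m}D\Big)$$
*copies that accepts $\sigma$ with probability at least $2/3$, and rejects with probability at least $2/3$ every $\rho$ with $\max_E|\operatorname{tr}(\rho-\sigma)E|\ge\varepsilon$.*

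For comparison, the quantum OR test of Harrow, Lin and Montanaro (2017) needs no covering assumption and uses $O(\log m/\varepsilon^2)$ copies.

## 3. Shadow tomography.

3.1. *Theorems.* An estimator makes an arbitrary joint measurement on $\rho^{\otimes n}$ and returns numbers $\hat x_E$, $E\in\mathcal E$. Let $n^*(\mathcal E,\varepsilon)$ be the least $n$ for which some estimator satisfies
$$P_\rho\Big(\sup_{E\in\mathcal E}|\hat x_E-\operatorname{tr}\rho E|\le\varepsilon\Big)\ge\frac23\qquad\text{for every }\rho.$$
For diagonal classes, Assumption 1 gives $n^*\le CD/\varepsilon^2$.

THEOREM 2. (a) *Let $g:(0,1]\to[1,\infty)$ be any function with $g(\delta)\to\infty$ as $\delta\to0$. There is a countable class $\mathcal E$ of finite-rank projections that satisfies Assumption 1 with $D=6$ and has*
$$N(\delta)\le8\delta^{-2}g(\delta)\quad\text{for all }0<\delta\le1,\qquad n^*(\mathcal E,1/3)=\infty.$$

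(b) *If $\liminf_{\delta\to0}\delta^2N(\delta)=0$, then $\mathcal E$ is totally bounded in operator norm, and $n^*(\mathcal E,\varepsilon)<\infty$ for every $\varepsilon>0$.*

Thus the critical growth of the covering numbers is $\delta^{-2}$, which is the growth for half-lines. The boundary case $N(\delta)=O(\delta^{-2})$ is not decided here. The next theorem concerns finite classes.

THEOREM 3. *Let $0<\varepsilon\le1/3$.*

(a) *If $\mathcal E$ consists of $m\ge2$ operators on a finite-dimensional space and satisfies Assumption 1, then*
$$n^*(\mathcal E,\varepsilon)\le C\Big(\frac{D^2}{\varepsilon^2}+\frac{\log^2m}{\varepsilon}\Big).$$

(b) *For each $\gamma>0$ there are $D$ and $c_\gamma>0$ such that, for all large $m$, some class of at most $m$ projections on a finite-dimensional space satisfies Assumption 1 and has*
$$n^*(\mathcal E,\varepsilon)\ge c_\gamma\frac{(\log\log m)^{1-\gamma}}{\varepsilon}.$$
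*The class does not depend on $\varepsilon$. For $\gamma=1/2$ one may take $D=6$.*

3.2. *Examples.* The first example shows that the class of Theorem 2(a) is not PAC learnable, even without label noise and even if the learner keeps its training data in quantum memory.

LEMMA 4. *Let $\mathcal E$ be the class constructed for Theorem 2(a). Suppose that labels are independent fair bits and that an example with label $y$ is a copy of a state $\rho_y$. A learner receives $n$ labeled examples and one unlabeled example, measures them jointly, and predicts the missing label. For every learner and every $\eta>0$, there are $\rho_0,\rho_1$ and $E\in\mathcal E$ with $\operatorname{tr}\rho_yE=y$ for which the learner errs with probability at least $1/2-\eta$.*

Restricting attention to one state at a time does not restore any rate of convergence.

LEMMA 5. *For the same class, take any sequence of $n$-copy estimators and any positive $a_n\to0$. There is a fixed state $\rho$ such that*
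$$\limsup_{n\to\infty}a_n^{-1}\,\mathbb E_\rho\sup_E|\hat x_E-\operatorname{tr}\rho E|=\infty.$$

Finally, suppose that only $\log N(\delta)=O(\delta^{-\alpha})$ is required. For $\alpha<2$, diagonal classes can still be estimated from $O(\varepsilon^{-2})$ samples. Noncommuting classes may need almost $\log m$ copies.

LEMMA 6. *For each $\alpha>0$ and all large $m$, there is a class of at most $m$ projections with $\log N(\delta)\le C_\alpha\delta^{-\alpha}$ for $0<\delta\le1$ and*
$$n^*(\mathcal E,\varepsilon)\ge c_\alpha\frac{\log m}{\varepsilon\log\log m}\qquad\text{for }0<\varepsilon\le1/3.$$

## 4. Proofs.

4.1. *Proof of Theorem 1.* Part (a) is a chaining argument. Symmetrization is not used, so the chain must continue below the scale $n^{-1/2}$, where the increments have Poisson tails. Those scales produce the second term of $\Psi$.

LEMMA 7. *Let $\mathcal E$ be finite. Let $1=\delta_0>\delta_1>\cdots$ tend to zero, and let $h_j\ge\max\{1,\log N(\delta_j,\rho)\}$. Then*
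$$V_n(\mathcal E,\rho)\le C\sum_{j\ge1}\bigg\{\delta_{j-1}\sqrt{\frac{h_j}n}+\frac{h_j}{n\log\big(e+h_j/(n\delta_{j-1}^2)\big)}\bigg\}.\tag{4}$$

PROOF. We begin with a standard scalar estimate. Let $Y_1,\ldots,Y_n$ be i.i.d. with $|Y_i|\le1$ and $\mathbb EY_i^2\le\delta^2$. Put $S=\sum_i(Y_i-\mathbb EY_i)$ and $v=n\delta^2$. For $\lambda>0$ and $p\ge2$,
$$\log\mathbb Ee^{\pm\lambda S}\le v(e^\lambda-1-\lambda),\qquad|S|^p\le\Big(\frac p{e\lambda}\Big)^p(e^{\lambda S}+e^{-\lambda S}).$$
Take $\lambda=\sqrt{p/v}$ if $p\le v$, and $\lambda=\log(1+p/v)$ otherwise. In both cases $v(e^\lambda-1-\lambda)\le p$, so
$$\|S\|_p\le\frac{2p}\lambda\le C\Big\{\sqrt{pv}+\frac p{\log(e+p/v)}\Big\}.\tag{5}$$

The definition of $V_n$ makes sense for any family of Hermitian operators. Let $\mathcal F$ be a family of at most $e^h$ Hermitian operators $\Delta$, where $h\ge1$, each with $\|\Delta\|\le1$ and $\operatorname{tr}\rho\Delta^2\le\delta^2$. We use the familiar majorant
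$$T=\Big(\sum_{\Delta\in\mathcal F}|Z_n(\Delta)|^{2h}\Big)^{1/h}.$$
Since $s\mapsto s^{1/h}$ is operator monotone, $T\ge Z_n(\Delta)^2$ for every $\Delta\in\mathcal F$. By Jensen's inequality,
$$\operatorname{tr}\rho^{\otimes n}T\le e\max_\Delta\big(\operatorname{tr}\rho^{\otimes n}|Z_n(\Delta)|^{2h}\big)^{1/h}.$$
In the state $\rho^{\otimes n}$, the spectral distribution of $nZ_n(\Delta)$ is that of a sum $S$ as above. So (5) with $p=2h$ gives
$$V_n(\mathcal F,\rho)\le C\bigg\{\delta\sqrt{\frac hn}+\frac h{n\log(e+h/(n\delta^2))}\bigg\}.\tag{6}$$

For Hermitian $X,Y$ and $0<a<1$, we have $(X+Y)^2\le X^2/a+Y^2/(1-a)$. Optimizing over $a$ gives
$$V_n(\mathcal F+\mathcal F',\rho)\le V_n(\mathcal F,\rho)+V_n(\mathcal F',\rho).\tag{7}$$

Let $\mathcal N_j$ be a smallest $\delta_j$-net of $\mathcal E$ for $j\ge1$, and let $\mathcal N_0=\{0\}$. Choose $J\ge1$ so that $\delta_J$ is smaller than every positive distance in $\mathcal E$. Given $E$, let $E_J$ be a nearest point of $\mathcal N_J$. Recursively, let $E_{j-1}$ be a point of $\mathcal N_{j-1}$ nearest to $E_j$, with ties broken by a fixed rule.

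The link $E_j-E_{j-1}$ is determined by $E_j$. So (6) applies to the links of level $j$, with $h=h_j$ and $\delta=\delta_{j-1}$. Each remainder $\Delta=E-E_J$ has $\operatorname{tr}\rho\Delta^2=0$. The sum of the finitely many corresponding $Z_n(\Delta)^2$ is therefore a majorant with mean zero. Now (7) gives (4). □

*Proof of* (a). We may assume that $n\ge D$, since $V_n\le1$. Put
$$L=\frac{\log m}D,\qquad\Lambda=\log\frac{en}D,\qquad\delta_j=e^{1-2^j},\qquad h_j=D\min(2^{j+1},L).$$
These satisfy the conditions of Lemma 7. The first terms in (4) sum to at most $C\sqrt{D/n}$. The second terms with $2^j\le4\Lambda$ sum to at most $16D\Lambda/n\le C\sqrt{D/n}$.

If $2^j>4\Lambda$, then $h_j\ge D$ gives
$$\frac{h_j}{n\delta_{j-1}^2}\ge e^{2^j-1-\Lambda}\ge e^{2^{j-1}}.$$
So the remaining terms sum to at most
$$\frac Dn\sum_{j\ge1}\min(4,\,2^{1-j}L)\le C\frac Dn\log(eL).$$

*Proof of* (b). We use Lemmas 1 and 2, which are proved in Section 4.2. Take $t=1$ and $p_1=5$, and for $r\ge2$ let $p_r$ be the least prime above $N_{r-1}$. By Bertrand's postulate, $2N_r\le(2N_{r-1})^2$ for $r\ge2$. Hence $N_R\le10^{2^{R-1}}$.

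Put $q=\lfloor D/6\rfloor$ and $R=1+\lfloor\log_2L\rfloor$. Take $q$ orthogonal copies of the first $R$ sectors, together with the range of $P_*$. Let $\mathcal E$ consist of the projections
$$E_x=E_{x_1}\oplus\cdots\oplus E_{x_q},$$
where $x=(x_1,\ldots,x_q)$ is a tuple of nodes of depth $R$. Then $|\mathcal E|=N_R^q\le m$.

For any state, $d_\rho^2$ is a weighted sum of the squared distances within the $q$ blocks, with total weight at most one. So a product of $\delta$-nets is a $\delta$-net. Lemma 1 gives $N(\delta)\le(3/\delta)^{6q}\le(3/\delta)^D$.

Let $w=\min(1,qR/n)$. Let $\rho$ give weight $1-w$ to $P_*$, and weight $w/(qR)$ to the maximally mixed state of each of the $qR$ sectors. Then $\operatorname{tr}\rho E_x\le w/5$ for all $x$.

Define a state $\omega_x$ on $n$ copies as follows. Assign each copy independently to $P_*$ or to a sector, with the weights just given. If sector $r$ of block $i$ is occupied, prepare the first copy assigned to it in the state $P_{x_i|r}$. Prepare every other copy in the maximally mixed state of the space assigned to it. By Lemma 2, $\mathbb E_x\omega_x=\rho^{\otimes n}$ for uniformly random $x$.

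The expected number of occupied sectors is at least
$$qR\big(1-e^{-nw/(qR)}\big)\ge(1-e^{-1})nw.$$
Each occupied sector contains a copy in the range of $E_x$. So (1) gives
$$U_n(\mathcal E,\rho)\ge\Big(1-e^{-1}-\frac15\Big)w\ge c\min\Big\{1,\frac Dn\log(eL)\Big\}.\tag{8}$$
This proves (b) when $n<D$.

For $n\ge D$, consider also all diagonal projections in dimension $k=\lfloor D\rfloor$, with the maximally mixed state. This class has $2^k\le\min(m,3^D)$ elements, so it is admissible. Its value of $U_n$ is $k\,\mathbb E|Y|/(2n)$, where $Y$ is a centered binomial variable with parameters $n$ and $1/k$.

The variance of $Y$ is $v\ge n/(2k)\ge1/2$, and $\mathbb EY^4\le v+3v^2\le5v^2$. Hölder's inequality gives $\mathbb E|Y|\ge\sqrt{v/5}$, so $U_n\ge c\sqrt{D/n}$. Taking the better of this class and the class in (8) proves (b). □

4.2. *Proofs of Lemmas 1 and 2.* We use Weil's bound [Lidl and Niederreiter (1997), Theorem 5.38].

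FACT 1. If $f$ is a polynomial over $\mathbb F_p$ of degree $k$, with $1\le k<p$, then $|\sum_ze^{2\pi if(z)/p}|\le(k-1)\sqrt p$.

Since $p_r>t+1$, it follows that
$$|\langle u_r(b,a),u_r(b',a')\rangle|\le t/\sqrt{p_r}\qquad\text{whenever }(b,a)\ne(b',a').\tag{9}$$

We prove Lemma 2 first. Fix $1\le k\le t$. For $z\in\mathbb F_{p_r}^k$, let $s_i(z)=z_1^i+\cdots+z_k^i$. The $(z,z')$ entry of $\mathbb E_aP_r(b,a)^{\otimes k}$ is
$$p_r^{-k}\,\zeta_r^{\,b(s_{t+1}(z)-s_{t+1}(z'))}\prod_{i=1}^t\mathbb 1\{s_i(z)=s_i(z')\}.$$
Since $k\le t<p_r$, Newton's identities show that the product is nonzero only if $z'$ is a permutation of $z$. In that case the phase is one.

Thus the average is an operator $M_{r,k}$ that does not depend on $b$, and $M_{r,1}=I/p_r$. Put $M_{r,0}=1$. In either tensor product of Lemma 2, only the last factor depends on $a^R$. Averaging over $a^R$ replaces that factor by the constant $M_{R,k_R}$. Averaging next over $a^{R-1}$, and so on, proves Lemma 2.

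For Lemma 1, fix $\rho$. Suppose that $E_{x_1},\ldots,E_{x_K}$ have pairwise distances greater than $\delta$. A maximal such set in a subclass is a $\delta$-net of that subclass, so it suffices to bound $K$. We may assume that $K>8\delta^{-2}$.

Give the edge from a node $x$ to its parent the length $\operatorname{tr}\rho P_x$. The common ancestors of $x$ and $y$ cancel in $E_x-E_y$, and $(P-P')^2\le2P+2P'$ for any projections $P,P'$. Therefore $d_\rho(E_x,E_y)^2$ is at most twice the length of the path from $x$ to $y$.

Consider the subtree joining $x_1,\ldots,x_K$ to the root. Let $\ell$ be its total length and $S_r$ its set of nodes of depth $r$, so that $|S_r|\le K$. A closed walk around this subtree has length $2\ell$. It visits $K$ nodes at mutual path distance greater than $\delta^2/2$. Hence $K\delta^2<4\ell$.

Since the sectors are orthogonal,
$$\ell=\operatorname{tr}\rho\sum_{r\ge1}\sum_{x\in S_r}P_x\le\max_r\Big\|\sum_{x\in S_r}P_x\Big\|.$$
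Fix an $r$ attaining the maximum. The norm on the right is that of a Gram matrix, so by (9) it is at most $1+Kt/\sqrt{p_r}$. It is also at most $N_r/p_r$, because the sum of $P_x$ over all nodes of depth $r$ is $N_rM_{r,1}$. Thus
$$K\delta^2<4\min\big\{1+Kt/\sqrt{p_r},\ N_r/p_r\big\}.$$
As $K\delta^2>8$, the first bound forces $p_r<64t^2\delta^{-4}$. The second bound then gives the first inequality of (3). The other inequality follows from $N_r/p_r=N_{r-1}p_r^{t-1}<p_r^t$. □

4.3. *Proof of Lemma 3.* Write $Z_n^\sigma$ and $Z_n^\rho$ for the empirical means centered at $\sigma$ and at $\rho$. By Theorem 1(a), we can choose $n\ge9/\varepsilon^2$ of the stated order and an operator $T$ such that
$$Z_n^\sigma(E)^2\le T\quad\text{for all }E,\qquad\operatorname{tr}\sigma^{\otimes n}T\le(\varepsilon/12)^2.$$
Accept on the spectral projection $Q$ of $T$ for the interval $[0,(\varepsilon/6)^2]$. By Markov's inequality, $\sigma$ is accepted with probability at least $3/4$. Also $\|Z_n^\sigma(E)Q\|^2\le\|QTQ\|\le(\varepsilon/6)^2$.

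Suppose that $|\operatorname{tr}(\rho-\sigma)E|\ge\varepsilon$. Since $Z_n^\sigma(E)-Z_n^\rho(E)=\{\operatorname{tr}(\rho-\sigma)E\}I$, the Cauchy–Schwarz inequality gives
$$\varepsilon\operatorname{tr}\rho^{\otimes n}Q\le\|Z_n^\sigma(E)Q\|+\{\operatorname{tr}\rho^{\otimes n}Z_n^\rho(E)^2\}^{1/2}\le\frac\varepsilon6+\frac1{2\sqrt n}\le\frac\varepsilon3.$$
So $\rho$ is accepted with probability at most $1/3$. □

4.4. *Proof of Theorem 2.* All our lower bounds on $n^*$ come from the following lemma.

LEMMA 8. *For $0<\varepsilon\le1/3$,*
$$n^*(\mathcal E_R,\varepsilon)\ge\frac{(t+1)R^{t/(t+1)}}{15\varepsilon}.$$

PROOF. Put $w=3\varepsilon$. For a node $x=(a^1,\ldots,a^R)$, define
$$\rho_x=(1-w)P_*+\frac wR\sum_{r=1}^RP_{x|r},\qquad\sigma_x=(1-w)P_*+\frac wR\sum_{r=1}^RP_r(0,a^r).$$
Then $\operatorname{tr}\rho_xE_x=3\varepsilon$. No node uses $b=0$, so (9) and (2) give
$$\operatorname{tr}\sigma_xE_y\le wt^2/p_1\le3\varepsilon/4\qquad\text{for all }x,y.$$

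Take an estimator with accuracy $\varepsilon$ and success probability $2/3$. The event $\max_y\hat x_{E_y}\ge2\varepsilon$ has probability at least $2/3$ under every $\rho_x$, and at most $1/3$ under every $\sigma_x$. So the trace distance between $\mathbb E_x\rho_x^{\otimes n}$ and $\mathbb E_x\sigma_x^{\otimes n}$ is at least $1/3$.

Expand both tensor powers according to the sector of each copy. The sector assignments have the same distribution in the two expansions. By Lemma 2, the averaged states agree on every assignment in which no sector receives more than $t$ copies. The trace distance is therefore at most the probability of the other assignments, and
$$\frac13\le R\binom n{t+1}\Big(\frac wR\Big)^{t+1}\le\frac{(nw)^{t+1}}{(t+1)!\,R^t}.$$
The lemma follows from $(t+1)!\ge\{(t+1)/e\}^{t+1}$ and $3\sqrt3\,e<15$. □

*Proof of* (a). Take $t=1$ and $\mathcal E=\mathcal E_\infty$. Choose the primes successively, subject to (2), so large that $g(\delta)\ge N_{r-1}$ whenever $\delta^4<64/p_r$. Since $N_r/p_r=N_{r-1}$, Lemma 1 gives both covering bounds. By Lemma 8, $n^*(\mathcal E,1/3)\ge2\sqrt R/5$ for every $R$.

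*Proof of* (b). Suppose that $\mathcal E$ has an infinite subset with pairwise operator-norm distances greater than some $\gamma>0$. Take two of its elements, and a unit vector $\psi_1$ on which their expectations differ by more than $\gamma$. Infinitely many elements of the subset have expectations on $\psi_1$ in a single interval of length $\gamma/2$. One of the two chosen elements has expectation at distance greater than $\gamma/4$ from that interval. Call it $E_1$, and repeat the argument among those infinitely many elements.

This produces $E_i$ and $\psi_i$ with $\|(E_i-E_j)\psi_i\|>\gamma/4$ for $i<j$. In the uniform mixture of $\psi_1,\ldots,\psi_K$, the operators $E_1,\ldots,E_K$ have pairwise distances greater than $\gamma/(4\sqrt K)$. Hence $N(\delta)\ge\lfloor\gamma^2/(64\delta^2)\rfloor$ for all $\delta$, contrary to the hypothesis.

So $\mathcal E$ is totally bounded in operator norm. It can be estimated by measuring the elements of a finite $\varepsilon/2$-net on separate copies. □

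4.5. *Proof of Theorem 3.* For part (a), we first learn the distances between the observables, which costs only a multiple of $1/\varepsilon$. We then estimate the links of a chain. Both steps use the following result of Jeronimo, Huang and Liu (2026) and Grewal, Pelecanos, Spilecki, Tang and Wright (2026).

FACT 2. Let $M\ge2$ and $0<\beta\le1/2$. For any $M$ operators $0\le F\le I$ on a finite-dimensional space, there is a measurement on at most $C\log M\log(M/\beta)$ copies of an unknown state that estimates all their expectations to within $1/16$, with probability at least $1-\beta$.

We need a version that takes account of variances. Its proof is a geometric refinement of the kind used by Jeronimo, Huang and Liu (2026).

LEMMA 9. *Let $\Delta_1,\ldots,\Delta_M$ be Hermitian and let $v,\eta>0$. There is a measurement on at most $C(v/\eta^2)\log M\log(M/\beta)$ copies with the following property. If $\operatorname{tr}\rho\Delta_i^2\le v$ for all $i$, then it estimates every $\mu_i=\operatorname{tr}\rho\Delta_i$ to within $\eta$, with probability at least $1-\beta$.*

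PROOF. We maintain centers $c_i$ and a radius $r$ with $|\mu_i-c_i|\le r$. Initially $c_i=0$ and $r=\sqrt v$.

In one round, put $s=\lceil16v/r^2\rceil\le17v/r^2$. Let $F_i$ be the spectral projection on which the average of $\Delta_i$ over $s$ copies exceeds $c_i$. By Chebyshev's inequality, $\operatorname{tr}\rho^{\otimes s}F_i$ is at least $3/4$ if $\mu_i\ge c_i+r/2$, and at most $1/4$ if $\mu_i\le c_i-r/2$.

Apply Fact 2 to the $F_i$ and the state $\rho^{\otimes s}$. Replace $c_i$ by $c_i+r/4$ if the estimate exceeds $1/2$, and by $c_i-r/4$ otherwise. If the estimates are accurate, the new centers are valid with radius $3r/4$. Stop as soon as $r\le\eta$.

Number the rounds backward as $k=1,2,\ldots$, and allow failure probability $\beta2^{-k}$ in round $k$. That round begins with $r>\eta(4/3)^{k-1}$. The total number of copies is therefore at most
$$C\frac v{\eta^2}\sum_{k\ge1}\Big(\frac9{16}\Big)^{k-1}\log M\,\log\frac{M2^k}\beta,$$
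which is of the stated order. □

*Proof of* (a). Put $J=\lceil\log_2(2/\varepsilon)\rceil$. For each $i=0,\ldots,J$, apply Fact 2 to the state $\rho^{\otimes2^i}$ and the operators
$$(I-|E-F|)^{\otimes2^i},\qquad E,F\in\mathcal E,$$
with failure probability $2^{i-J}/12$. All the estimates are accurate with probability at least $5/6$. The number of copies used is at most
$$C\sum_{i=0}^J2^i(\log m)(\log m+J-i)\le C\frac{\log^2m}\varepsilon.$$

Choose a state $\tau$ whose corresponding expectations are all within $1/16$ of the estimates. When the estimates are accurate such a state exists, since $\rho$ is one. If there is none, choose $\tau$ arbitrarily. We claim that, when the estimates are accurate,
$$d_\tau(E,F)\le2^{-i-3}\quad\Longrightarrow\quad\operatorname{tr}\rho|E-F|\le2^{-i},\qquad0\le i\le J.\tag{10}$$
Indeed, $\operatorname{tr}\tau|E-F|\le d_\tau(E,F)$, so $(1-\operatorname{tr}\tau|E-F|)^{2^i}\ge7/8$. Hence $(1-\operatorname{tr}\rho|E-F|)^{2^i}\ge3/4$, which implies (10).

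By Assumption 1, $\mathcal E$ has a $2^{-i-3}$-net $\mathcal N_i$ for $d_\tau$ with $\log|\mathcal N_i|\le CD(i+1)$. Given $E$, let $E_J$ be a nearest point of $\mathcal N_J$. Recursively, let $E_{i-1}$ be a point of $\mathcal N_{i-1}$ nearest to $E_i$, with ties broken by a fixed rule. Put $E_{-1}=0$.

By (10), $|\operatorname{tr}\rho(E-E_J)|\le\varepsilon/2$. At level $i$ there are at most $|\mathcal N_i|$ links $\Delta=E_i-E_{i-1}$, and each satisfies
$$\operatorname{tr}\rho\Delta^2\le\operatorname{tr}\rho|\Delta|\le2^{1-i}.$$
On fresh copies, apply Lemma 9 to these links with
$$v=2^{1-i},\qquad\eta=\varepsilon2^{-i/4}/14,\qquad\beta=2^{-i}/12.$$
Estimate $\operatorname{tr}\rho E$ by the sum of the estimates of its links.

The link errors sum to at most $\varepsilon/2$, and the new failure probabilities sum to at most $1/6$. So all estimates are within $\varepsilon$ with probability at least $2/3$. This step uses at most
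$$C\varepsilon^{-2}\sum_{i\ge0}2^{-i/2}D^2(i+1)^2\le CD^2/\varepsilon^2$$
copies, which proves (a).

*Proof of* (b). Choose $t\ge1$ with $1/(t+1)\le\gamma$, and take the least primes allowed by (2). By Bertrand's postulate, $2N_r\le(2N_{r-1})^{t+1}$ for $r\ge2$. So for large $m$ there is an $R\ge c_t\log\log m$ with $N_R\le m$. The class $\mathcal E_R$ and the states of Lemma 8 are supported on a finite-dimensional subspace. Lemmas 1 and 8 give the result. □

4.6. *Proofs of Lemmas 4–6.* For Lemma 4, recall that $t=1$. Let $W$ be the unitary that multiplies $e_z$ in sector $r$ by $\zeta_r^z$ and fixes the range of $P_*$. It maps $u_r(b,a)$ to the orthogonal vector $u_r(b,a+1)$. For a node $x$ of depth $R$, take
$$\rho_1=E_x/R,\qquad\rho_0=W\rho_1W^*.$$
Then $\operatorname{tr}\rho_yE_x=y$.

Let $\tau$ be the uniform mixture of the maximally mixed states of the first $R$ sectors. By Lemma 2, the trace distance between $\mathbb E_x\rho_1^{\otimes(n+1)}$ and $\tau^{\otimes(n+1)}$ is at most the probability that two copies fall in the same sector. This is at most $(n+1)^2/(2R)$.

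Since $W\tau W^*=\tau$, the same bound holds for the averaged state of the $n+1$ examples under every sequence of labels. A learner given $\tau^{\otimes(n+1)}$ errs with probability exactly $1/2$. So for some $x$ the actual error is at least $1/2-(n+1)^2/(2R)$. Taking $R$ large proves Lemma 4.

For Lemma 5, we may assume that the estimates lie in $[0,1]$. The risk
$$r_n(\rho)=\mathbb E_\rho\sup_E|\hat x_E-\operatorname{tr}\rho E|$$
is then continuous in trace norm. Suppose that $r_n(\rho)=O(a_n)$ for every $\rho$. The closed sets $\{\rho:r_n(\rho)\le Ka_n\text{ for all }n\}$, $K=1,2,\ldots$, then cover the complete metric space of states. By Baire's theorem, one of them contains a neighborhood of some state $\sigma$. So for some $\gamma>0$ it contains $(1-\gamma)\sigma+\gamma\rho$ for every $\rho$.

Given copies of $\rho$, replace each by $\sigma$ independently with probability $1-\gamma$. Apply the estimator and return $\{\hat x_E-(1-\gamma)\operatorname{tr}\sigma E\}/\gamma$. This has risk at most $Ka_n/\gamma$, uniformly in $\rho$. Markov's inequality gives $n^*(\mathcal E,1/3)<\infty$, contrary to Theorem 2(a). This proves Lemma 5.

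For Lemma 6, put $K=2+8/\alpha$. Let $t$ be the largest integer with $(2t^K)^t\le m$, so that $t\ge c_\alpha\log m/\log\log m$. Choose a prime $p_1$ between $t^K$ and $2t^K$, and take the class $\mathcal E_1$. For large $m$, condition (2) holds and $|\mathcal E_1|=p_1^t\le m$.

If $\delta^4\ge64t^2/p_1$, then Lemma 1 gives $N(\delta)\le8\delta^{-2}$. Otherwise $\delta<3t^{-2/\alpha}$, and
$$\log N(\delta)\le t\log p_1\le C_\alpha t^2\le C_\alpha\delta^{-\alpha}.$$
Lemma 8 with $R=1$ gives $n^*(\mathcal E_1,\varepsilon)\ge(t+1)/(15\varepsilon)$. □
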